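\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\title[Weak $\xi$-Banach-Saks sets]{A short proof of the quantitative
characterization of weak $\xi$-Banach-Saks sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak Banach-Saks set, $\ell_1^\xi$-spreading model, Schreier families,
Repeated Averages, ordinal rank}
\subjclass[2020]{46B20; 46B50}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ext}{{}^\frown}
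\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cca}{cca}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\wbs}{wbs}
\DeclareMathOperator{\wus}{wus}
\newcommand{\tcca}{\widetilde{\operatorname{cca}}}

\begin{document}

\begin{abstract}
Silber proved that several measures of how far a bounded set is from being a weak
$\xi$-Banach-Saks set agree up to explicit constants. We give a short
self-contained proof of this theorem, with the same constants and for every
countable ordinal $\xi$. The infinite Ramsey theorem and the theory of large
families are replaced by recursion on a well-founded tree and by counting the
drops of an ordinal rank. We also show that the first inequality of the theorem
can be strict.
\end{abstract}

\maketitle

\section{Introduction}

A bounded subset of a Banach space is a \textit{weak Banach-Saks set} when each of
its weakly convergent sequences has a subsequence with norm convergent arithmetic
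means. Schreier found a weakly null sequence without such a subsequence, and
Rosenthal showed that $\ell_1$-spreading models are the only obstruction; see the
introduction of \cite{AMT} for this history.

Argyros, Mercourakis and Tsarpalias \cite{AMT} extended the theory to all
countable ordinals. They introduced the \textit{Repeated Averages} of order $\xi$
and proved that the obstruction to summability by these averages is an
\textit{$\ell_1^{\xi+1}$-spreading model}. Bendov\'a, Kalenda and Spurn\'y
\cite{BKS} turned the case $\xi=0$ into inequalities between numerical quantities,
and Silber \cite{Silber} did so for every $\xi<\omega_1$. His result is
Theorem~\ref{main} below.

Two of its inequalities are difficult. Their proofs in \cite{Silber} use the
infinite Ramsey theorem and three results of \cite{AMT}: an embedding criterion
based on the strong Cantor-Bendixson index, a theorem on large families, and a
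partial unconditionality lemma. Argyros and Gasparis \cite{AG} gave a simpler proof
of the qualitative theorem. It avoids the strong index, and rests on repeated use
of the infinite Ramsey theorem and on the structure of maximal Schreier sets.
Causey and Navoyan \cite{CN} developed the Ramsey approach for more general
systems of averages.

The aim of this paper is to prove Silber's theorem without these tools. Given a
weakly null sequence $(x_n)$, consider the finite sets of indices on which some
functional from the dual ball is at least $c$. They form a tree with no infinite
branch. We pass information from its leaves to its root along an ultrafilter, once
with ordinals and once with functionals. The ordinals give a rank. If the rank of
the root is at least $\omega^{\xi+1}$, the tree contains a copy of the Schreier
family $\Sc_{\xi+1}$. If it is smaller, we use one observation: on a sparse set of
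integers, a branch has to spend $\omega^\xi$ of its rank to collect a noticeable
part of the mass of an average of order $\xi$. So the total mass collected by a
branch is bounded, and this controls all the Ces\`aro means at once. The functionals
give the partial unconditionality directly.

Besides weak$^*$ compactness of the dual ball, we need only a free ultrafilter and
elementary ordinal arithmetic. The origins of the individual steps are recorded in
the remark that closes Section~\ref{section:proof}.

\section{Preparation}\label{section:prep}

\subsection{Notation}

Banach spaces are real, as in \cite{Silber}. We write $[M]$ for the collection of
infinite subsets of $M\subseteq\N$, and we list sets of integers in increasing
order. The relations $F<G$, $F<n$ and $n\le F$ are understood elementwise. The
symbol $F\ext n$ stands for $F\cup\{n\}$ and is used only when $F<n$. For
$N=(n_j)\in[\N]$ and $E\subseteq\N$ let $N(E)=\{n_j: j\in E\}$. For a finitely
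supported scalar sequence $a=(a_k)$ let $\langle a,F\rangle=\sum_{k\in F}a_k$ and
$a\cdot(x_k)=\sum_k a_kx_k$. The unit vectors of $\ell_1$ are denoted by $e_n$.

\subsection{Families of finite sets}

A nonempty family $\F$ of finite subsets of $\N$ is \textit{hereditary} if it is
closed under taking subsets. It is \textit{adequate} if, in addition, no infinite
set has all its finite subsets in $\F$. An adequate family is a well-founded tree,
so a function on $\F$ can be defined recursively, its value at $F$ being
determined by its values at the sets $F\ext n\in\F$. We put
$\F[M]=\{F\in\F:F\subseteq M\}$.

\begin{definition}
A \textit{rank} on a hereditary family $\F$ is an ordinal valued function $\rho$
on $\F$ such that $\rho(F\ext n)<\rho(F)$ whenever $F\ext n\in\F$.
\end{definition}

When a set $M\in[\N]$ is given, we fix a free ultrafilter $\U$ containing $M$ and
say that a condition holds \textit{for most $n$} if it holds on a member of $\U$.
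Either a condition or its negation holds for most $n$. If each of finitely many
conditions holds for most $n$, then arbitrarily large $n\in M$ satisfy all of them.
This allows us to choose sets $N=(n_j)\in[M]$ one element at a time.

\subsection{Schreier families and Repeated Averages}

For each countable limit ordinal $\xi$ fix successor ordinals $\xi_n$ increasing
to $\xi$; the choice is arbitrary. The \textit{Schreier families} \cite{AA} all
contain $\emptyset$, and their nonempty members are as follows.
\begin{itemize}
\item $\Sc_0$: the singletons.
\item $\Sc_{\xi+1}$: the unions $E_1\cup\dots\cup E_k$ of nonempty sets from
$\Sc_\xi$ with $k\le E_1<\dots<E_k$.
\item $\Sc_\xi$ for limit $\xi$: the sets $E$ with $E\in\Sc_{\xi_n}$ for some
$n\le E$.
\end{itemize}
By induction, $\Sc_\xi$ is hereditary and \textit{spreading}, that is,
$N(E)\in\Sc_\xi$ for $E\in\Sc_\xi$ and $N\in[\N]$. Let
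$\Sc_\xi^N=\{N(E):E\in\Sc_\xi\}$. Spreading gives $\Sc_\xi^N\subseteq\Sc_\xi^M$ for
$N\in[M]$.

For $\xi>0$ and $p\in\N$ let $\xi(p)$ be the predecessor of $\xi$ if $\xi$ is a
successor, and the predecessor of $\xi_p$ if $\xi$ is a limit. In both cases
\begin{equation}\label{limit}
\omega^{\xi(p)}k\longrightarrow\omega^\xi\qquad\text{as } p,k\to\infty .
\end{equation}
The \textit{Repeated Averages} $\xi_i^M$, $i\in\N$, on a set $M=(m_i)$ are
$\xi_i^M=e_{m_i}$ for $\xi=0$. For $\xi>0$ put $p=\min M$, $\eta=\xi(p)$ and
\begin{equation}\label{RA}
\xi_1^M=\frac1p\,(\eta_1^M+\dots+\eta_p^M),\qquad
\xi_{i+1}^M=\xi_i^{M\setminus\supp\xi_1^M}.
\end{equation}
This is the definition of \cite{AMT,Silber}, with the successor and limit cases
written together (compare \cite[Section~2]{AG}). The second formula holds for
$\xi=0$ too. By induction, the $\xi_i^M$ are probability vectors whose supports
belong to $\Sc_\xi$ and partition $M$ into successive intervals of $M$.

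\subsection{The quantities}

Let $(x_n)$ be a bounded sequence in a Banach space $X$ and let $c>0$. The sequence
\textit{generates an $\ell_1^\xi$-spreading model with constant $c$} if
\[
\Big\|\sum_{i\in E}a_ix_i\Big\|\ge c\sum_{i\in E}|a_i|
\qquad\text{for all }E\in\Sc_\xi\text{ and all scalars }a_i .
\]
With $u_n=\frac1n(x_1+\dots+x_n)$, let
$\cca(x_n)=\inf_n\sup_{k,l\ge n}\norm{u_k-u_l}$, and put
\[
\tcca_\xi(x_n)=\inf_{N\in[\N]}\cca\big(\xi_n^N\cdot(x_k)\big),\qquad
\tcca{}^s_\xi(x_n)=\sup_{M\in[\N]}\inf_{N\in[M]}\cca\big(\xi_n^N\cdot(x_k)\big).
\]
For a weakly null sequence $(x_n)$ let
\[
\F_c=\{F\subseteq\N\text{ finite}:\ \text{some }x^*\in B_{X^*}
\text{ has }x^*(x_n)\ge c\text{ for all }n\in F\}.
\]
This family is adequate. Indeed, if it contained all finite subsets of an infinite
set, weak$^*$ compactness would give one functional with $x^*(x_n)\ge c$ for
infinitely many $n$. The sequence is \textit{$(\xi,c)$-large} if
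$\Sc_\xi^M\subseteq\F_c$ for some $M\in[\N]$.

\begin{definition}
Let $A\subseteq X$ be bounded. Below, $(x_n)$ ranges over the weakly convergent
sequences in $A$, $x$ is the weak limit of $(x_n)$, and $\sup\emptyset=0$.
\begin{itemize}
\item $\wbs_\xi(A)=\sup\tcca_\xi(x_n)$ and $\wbs_\xi^s(A)=\sup\tcca{}^s_\xi(x_n)$.
\item $\sm_\xi(A)$ is the supremum of all $c>0$ such that some $(x_n-x)$ generates
an $\ell_1^\xi$-spreading model with constant $c$.
\item $\wus_\xi(A)$ is the supremum of all $c>0$ such that some $(x_n-x)$ is
$(\xi,c)$-large.
\end{itemize}
\end{definition}

\section{The quantitative characterization}\label{section:proof}

This section is devoted to the following result.

\begin{theorem}[{\cite[Theorem 3.2]{Silber}}]\label{main}
For every bounded subset $A$ of a Banach space and every $\xi<\omega_1$,
\begin{equation}\tag{$\star$}\label{star}
2\sm_{\xi+1}(A)\le\wbs_\xi(A)\le\wbs_\xi^s(A)\le2\wus_{\xi+1}(A)\le4\sm_{\xi+1}(A).
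\end{equation}
\end{theorem}

We prove four lemmata and then take the inequalities in order. Three of the
lemmata concern ranks and serve the third inequality. We start with a classical
fact.

\begin{lemma}\label{LemmaSchreier}
For every $\xi<\omega_1$ there is a rank $\sigma_\xi$ on $\Sc_\xi$ with
$\sigma_\xi(\emptyset)=\omega^\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. For a nonempty set $E$ with $p=\min E$ put
$\sigma_0(E)=0$ and
\begin{align*}
\sigma_{\xi+1}(E)&=\max\big(\omega^\xi(p-k)+\sigma_\xi(E_k)\big),\\
\sigma_\xi(E)&=\max\{\sigma_{\xi_n}(E): n\le p,\ E\in\Sc_{\xi_n}\}
\qquad\text{for limit }\xi,
\end{align*}
where the first maximum is over the decompositions $E=E_1\cup\dots\cup E_k$ from
the definition of $\Sc_{\xi+1}$. These values are smaller than the value
prescribed at $\emptyset$. To compare $E\ext m$ with $E$, take a decomposition or
an index $n$ attaining the maximum for $E\ext m$, and delete $m$. The expression
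being maximized strictly increases. This is the induction hypothesis, except when
$E_k=\{m\}$. In that case $k$ drops by one, and
$\omega^\xi(p-k)+\sigma_\xi(E_k)<\omega^\xi(p-k+1)$.
\end{proof}

The next lemma says that a family either contains a copy of $\Sc_\xi$ or has
smaller rank on some infinite set.

\begin{lemma}\label{LemmaDichotomy}
Let $\F$ be adequate, $\xi<\omega_1$ and $M\in[\N]$. There is $N\in[M]$ such that
$\Sc_\xi^N\subseteq\F$, or $\F[N]$ has a rank $\rho$ with
$\rho(\emptyset)<\omega^\xi$.
\end{lemma}

\begin{proof}
Recursively, let $\rho(F)$ be the least ordinal $\alpha$ such that, for most $n$,
either $F\ext n\notin\F$ or $\rho(F\ext n)<\alpha$. Then for $F\in\F$:
\begin{enumerate}[(a)]
\item for most $n$, if $F\ext n\in\F$, then $\rho(F\ext n)<\rho(F)$;
\item if $\alpha<\rho(F)$, then for most $n$ we have $F\ext n\in\F$ and
$\rho(F\ext n)\ge\alpha$.
\end{enumerate}

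Suppose that $\rho(\emptyset)<\omega^\xi$. Choose $N=(n_j)\in[M]$ so that $n_j$
satisfies the condition in (a) for all $F\in\F$ contained in
$\{n_1,\dots,n_{j-1}\}$. Then $\rho$ is a rank on $\F[N]$.

Suppose that $\rho(\emptyset)\ge\omega^\xi$. We choose $N=(n_j)\in[M]$ so that
\[
N(E)\in\F\quad\text{and}\quad\rho(N(E))\ge\sigma_\xi(E)
\qquad\text{for all }E\in\Sc_\xi .
\]
This is true for $E=\emptyset$. When $n_1,\dots,n_{j-1}$ have been chosen, the
requirements on $n_j$ come from the finitely many sets $E\ext j\in\Sc_\xi$. For
each of them $\sigma_\xi(E\ext j)<\sigma_\xi(E)\le\rho(N(E))$, so by (b) the
requirement is met by most $n$.
\end{proof}

We come to the main step. It shows that a rank below $\omega^{\xi+1}$ bounds the
mass that a set can collect from all the averages of order $\xi$ together.

\begin{lemma}\label{LemmaMass}
Let $\xi<\omega_1$ and let $\F$ be a hereditary family with a rank $\rho$ such that
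$\rho(\emptyset)<\omega^\xi C$, where $C\in\N$. Then every $M\in[\N]$ has a subset
$N\in[M]$ such that
\[
\sum_{i=1}^\infty\langle\xi_i^N,F\rangle\le C\qquad\text{for all }F\in\F[N].
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be an ordinal and $0<\zeta<\omega_1$. For all sufficiently large
$p,k\in\N$,
\begin{equation}\label{jump}
\beta+\omega^{\zeta(p)}k\le\alpha\ \Longrightarrow\ \beta+\omega^\zeta\le\alpha
\qquad\text{for every ordinal }\beta .
\end{equation}
Indeed, let $\beta_0$ be the least ordinal with $\beta_0+\omega^\zeta>\alpha$. By
\eqref{limit}, $\beta_0+\omega^{\zeta(p)}k>\alpha$ for all large $p,k$, and then
the hypothesis of \eqref{jump} forces $\beta<\beta_0$.

We choose $1<n_1<n_2<\dots$ in $M$ together with finite sets of ordinals
\[
\Gamma_1=\{\xi\},\qquad
\Gamma_{j+1}=\Gamma_j\cup\{\zeta(n_j):0\ne\zeta\in\Gamma_j\}.
\]
We take $n_j$ so large that \eqref{jump} holds for $p=n_j$ and all integers
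$k\ge0$ with $k+2>2^{-j}n_j$, whenever $0\ne\zeta\in\Gamma_j$ and $\alpha=\rho(G)$
for some $G\in\F$ contained in $\{n_1,\dots,n_{j-1}\}$. This is possible because
there are finitely many such pairs $(\zeta,\alpha)$. Put $N=(n_j)$ and
$N_j=\{n_j,n_{j+1},\dots\}$.

Fix $F\in\F[N]$ and let $r_j=\rho(F\cap\{n_1,\dots,n_{j-1}\})$. These ordinals are
non-increasing, and $r_{j+1}<r_j$ if $n_j\in F$.

\begin{claim}
Let $\zeta\in\Gamma_j$ and let $\mu=\zeta_1^{N_j}+\dots+\zeta_m^{N_j}$ have support
$\{n_j,\dots,n_{l-1}\}$. Then there is an integer $k\ge0$ such that
\[
\langle\mu,F\rangle\le k+\sum_{i=j}^{l-1}2^{-i}
\qquad\text{and}\qquad r_l+\omega^\zeta k\le r_j .
\]
\end{claim}

We argue by induction on $\zeta$, for all $j$ and $m$ simultaneously. Each summand
of $\mu$ has the form $\zeta_1^{N_t}$ with $t\ge j$, and $\zeta\in\Gamma_t$. Both
inequalities add up over adjacent intervals: for the second one,
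$r_l+\omega^\zeta k_2\le r_t$ and $r_t+\omega^\zeta k_1\le r_j$ give
$r_l+\omega^\zeta(k_2+k_1)\le r_j$. So we may assume that $m=1$.

If $\langle\mu,F\rangle\le2^{-j}$, take $k=0$. Otherwise we show that $k=1$ works,
which amounts to $r_l+\omega^\zeta\le r_j$. For $\zeta=0$ this holds because
$\mu=e_{n_j}$, and so $n_j\in F$. For $\zeta>0$ put $p=n_j$ and $\eta=\zeta(p)$. By
\eqref{RA},
\[
p\mu=\eta_1^{N_j}+\nu,\qquad\text{where }
\nu=\eta_1^{N_t}+\dots+\eta_{p-1}^{N_t}\text{ for some }t>j .
\]
As $\eta\in\Gamma_{j+1}\subseteq\Gamma_t$, the induction hypothesis applies to
$\nu$. It gives an integer $k'\ge0$ with $\langle\nu,F\rangle\le k'+1$ and
$r_l+\omega^\eta k'\le r_t\le r_j$. Hence
$2^{-j}p<p\langle\mu,F\rangle\le k'+2$. By the choice of $n_j$, we may apply
\eqref{jump} with $k'$, $\alpha=r_j$ and $\beta=r_l$. We get
$r_l+\omega^\zeta\le r_j$, and the Claim is proved.

Apply the Claim with $j=1$, $\zeta=\xi$ and any $m$. Then
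$\omega^\xi k\le r_1=\rho(\emptyset)<\omega^\xi C$, so $k\le C-1$ and
$\sum_{i=1}^m\langle\xi_i^N,F\rangle\le k+1\le C$.
\end{proof}

The last lemma serves the fourth inequality. Its proof is the recursion of
Lemma~\ref{LemmaDichotomy}, with functionals in place of ordinals.

\begin{lemma}\label{LemmaFunctionals}
Let $(x_n)$ be weakly null in $X$, let $c,\epsilon>0$ and $M\in[\N]$. There is
$N\in[M]$ such that for each $F\in\F_c[N]$ some $x_F^*\in B_{X^*}$ satisfies
\[
x_F^*(x_n)\ge c\quad(n\in F),\qquad |x_F^*(x_n)|\le\epsilon\quad(n\in N\setminus F).
\]
\end{lemma}

\begin{proof}
We define $x_F^*\in B_{X^*}$ for all $F\in\F_c$ recursively. If $F\ext n\in\F_c$
for most $n$, let $x_F^*$ be the weak$^*$ limit of $x^*_{F\ext n}$ along $\U$.
Otherwise let $x_F^*$ be any functional witnessing that $F\in\F_c$. By induction,
$x_F^*(x_n)\ge c$ for $n\in F$.

Choose $N=(n_j)\in[M]$ so that, for every $G\in\F_c$ contained in
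$\{n_1,\dots,n_{j-1}\}$,
\begin{enumerate}[(a)]
\item $|x_G^*(x_{n_j})|\le\epsilon/2$;
\item if $G\ext n_j\in\F_c$, then
$|x^*_{G\ext n_j}(x_{n_i})-x_G^*(x_{n_i})|\le2^{-j}\epsilon$ for all $i<j$.
\end{enumerate}
Most integers qualify as $n_j$: for (a) because $(x_n)$ is weakly null, and for (b)
by the definition of $x_G^*$.

Let $F\in\F_c[N]$ and $n_i\notin F$. Apply (a) to $G=F\cap\{n_1,\dots,n_{i-1}\}$.
Then add the remaining elements of $F$ in increasing order, using (b) each time.
This gives $|x_F^*(x_{n_i})|\le\epsilon/2+\sum_{j>i}2^{-j}\epsilon\le\epsilon$.
\end{proof}

We can now prove the three nontrivial inequalities of \eqref{star} for sequences.
The first one needs none of the lemmata.

\begin{prop}\label{PropFirst}
If a bounded sequence $(x_n)$ generates an $\ell_1^{\xi+1}$-spreading model with
constant $c$, then $\tcca_\xi(x_{n^3})\ge2c$.
\end{prop}

\begin{proof}
Let $K=\sup_n\norm{x_n}$, fix $N\in[\N]$ and put $z_i=\xi_i^N\cdot(x_{k^3})$. For
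$l\ge2$ write
\[
\frac1{l^2}\sum_{i\le l^2}z_i-\frac1{l^3}\sum_{i\le l^3}z_i=\sum_{i\le l^3}a_iz_i ,
\]
with $a_i=l^{-2}-l^{-3}$ for $i\le l^2$ and $a_i=-l^{-3}$ otherwise. Then
$\sum_i|a_i|=2-2/l$ and $\sum_{i<l}|a_i|\le1/l$. The sets
$\{k^3:k\in\supp\xi_i^N\}$, $l\le i\le l^3$, are successive members of $\Sc_\xi$.
There are at most $l^3$ of them and their elements are at least $l^3$, so their
union is in $\Sc_{\xi+1}$. Therefore
\[
\Big\|\sum_{i\le l^3}a_iz_i\Big\|\ge c\sum_{i=l}^{l^3}|a_i|-K\sum_{i<l}|a_i|
\ge2c-\frac{3c+K}{l}.
\]
Letting $l\to\infty$ gives $\cca(z_n)\ge2c$.
\end{proof}

\begin{prop}\label{PropThird}
If $c>0$ and a weakly null sequence $(x_n)$ is not $(\xi+1,c)$-large, then
$\tcca{}^s_\xi(x_n)\le2c$.
\end{prop}

\begin{proof}
Let $K=\sup_n\norm{x_n}$ and fix $M\in[\N]$. Lemma~\ref{LemmaDichotomy}, applied
with $\xi+1$, gives $L\in[M]$ and a rank $\rho$ on $\F_c[L]$ with
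$\rho(\emptyset)<\omega^{\xi+1}$. Thus $\rho(\emptyset)<\omega^\xi C$ for some
$C\in\N$. Let $N\in[L]$ be given by Lemma~\ref{LemmaMass} for the family $\F_c[L]$,
and put $u_m=\frac1m\sum_{i\le m}\xi_i^N\cdot(x_k)$.

For $x^*\in B_{X^*}$ the set $F=\{k\in N:x^*(x_k)\ge c\}$ is finite and belongs to
$\F_c[N]$. Hence
\[
x^*(u_m)\le c+\frac Km\sum_{i\le m}\langle\xi_i^N,F\rangle\le c+\frac{KC}m .
\]
So $\limsup_m\norm{u_m}\le c$, which gives $\cca(\xi_n^N\cdot(x_k))\le2c$.
\end{proof}

\begin{prop}\label{PropFourth}
If a weakly null sequence $(x_n)$ is $(\xi,c)$-large and $0<d<c/2$, then it has a
subsequence generating an $\ell_1^\xi$-spreading model with constant $d$.
\end{prop}

\begin{proof}
Let $\Sc_\xi^M\subseteq\F_c$, and take $N=(n_j)\in[M]$ from
Lemma~\ref{LemmaFunctionals} for $\epsilon=c/2-d$. Let $E\in\Sc_\xi$ and
$\sum_{j\in E}|a_j|=1$. After changing all signs if necessary, the set
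$E^+=\{j\in E:a_j>0\}$ satisfies $\sum_{j\in E^+}a_j\ge1/2$. Since
$F=N(E^+)\in\Sc_\xi^N\subseteq\Sc_\xi^M\subseteq\F_c$, we get
\[
\Big\|\sum_{j\in E}a_jx_{n_j}\Big\|\ge\sum_{j\in E}a_jx_F^*(x_{n_j})
\ge\frac c2-\epsilon=d . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quantities $\tcca_\xi$ and $\tcca{}^s_\xi$ do not change when a fixed vector is
subtracted from a sequence. So we may apply the propositions to $(x_n-x)$, where
$(x_n)$ is a sequence in $A$ with weak limit $x$. Proposition~\ref{PropFirst} gives
the first inequality of \eqref{star}. The second follows by taking $M=\N$ in the
definition of $\tcca{}^s_\xi$. Proposition~\ref{PropThird}, used for every
$c>\wus_{\xi+1}(A)$, gives the third. Proposition~\ref{PropFourth}, with $\xi+1$ in
place of $\xi$, gives the fourth.
\end{proof}

\begin{remark}
The division into three propositions is that of \cite{Silber}. The proof of
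Proposition~\ref{PropFirst} is Silber's adaptation of \cite[Lemma~4.5]{BKS}, with
lighter arithmetic. The splitting by signs in Proposition~\ref{PropFourth} is also
taken from \cite{Silber}.

Lemma~\ref{LemmaSchreier} is the upper bound in the computation of the order of
$\Sc_\xi$ in \cite{AA}. Lemma~\ref{LemmaDichotomy} is a form of the embedding
criterion of \cite{AMT}, and is related to the dichotomies of Judd \cite{Judd} and
Gasparis \cite{Gasparis}. Selecting along an ultrafilter is a standard substitute
for Ramsey arguments, see \cite[Chapter~7]{Todorcevic}.

The smallness of Repeated Averages on families of lower order is known
\cite{AMT,AG,CN}, and setting aside the first summand of an average is a device
from \cite{AMT}. Following a decreasing sequence of ordinals along a sparse set is
in the spirit of \cite{KS}. The point of Lemma~\ref{LemmaMass} is to run this count
on the rank of the given family and on all the averages together. Then no
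comparison between Schreier families and no Ramsey stabilization of Ces\`aro means
is needed.

Lemma~\ref{LemmaFunctionals} is a variant of \cite[Lemma~2.4.7]{AMT}, which goes
back to Elton's work on near unconditionality. Limits along a tree of finite sets
are used in a similar way in \cite{LT,AKT}.
\end{remark}

\section{An example}

Question~1 of \cite{Silber} asks whether the first two inequalities of
\eqref{star} are always equalities. The proof of Proposition~\ref{PropFirst}
involves only coefficients with a single change of sign. This leads to a negative
answer for the first inequality.

\begin{example}
For every $\xi<\omega_1$ there is a bounded set $A$ with $\wbs_\xi(A)=2$ and
$\sm_{\xi+1}(A)=1/2$.

By Lemma~\ref{LemmaSchreier} the family $\Sc_{\xi+1}$ is adequate, so
\[
T=\{\chi_F-\chi_G:\ F<G,\ F\cup G\in\Sc_{\xi+1}\}
\]
is a compact subset of $\{-1,0,1\}^\N$; here $F$ or $G$ may be empty. Let
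$x_n\in C(T)$ be the $n$-th coordinate function and $A=\{x_n:n\in\N\}$. The sequence
$(x_n)$ is bounded and pointwise null, hence weakly null. If $E\in\Sc_{\xi+1}$ and
$(a_i)_{i\in E}$ changes sign at most once, then
$\|\sum_{i\in E}a_ix_i\|=\sum_{i\in E}|a_i|$. The proof of
Proposition~\ref{PropFirst} therefore gives $\wbs_\xi(A)\ge2$.

Suppose that a sequence $(y_n)$ in $A$ has weak limit $y$ and that $(y_n-y)$
generates an $\ell_1^{\xi+1}$-spreading model with constant $c$. The vectors $y_n$,
$n\ge2$, are then distinct. So $y=0$, and after passing to a subsequence
$y_n=x_{k_n}$ with $(k_n)$ increasing. The set $\{2r,\dots,4r-1\}$ is in
$\Sc_{\xi+1}$, and the definition of $T$ gives
\[
2rc\le\Big\|\sum_{n=2r}^{4r-1}(-1)^nx_{k_n}\Big\|\le r+1\qquad(r\in\N).
\]
Thus $\sm_{\xi+1}(A)\le1/2$. By \eqref{star}, both estimates are equalities.
\end{example}

The other part of the question, whether $\wbs_\xi(A)=\wbs_\xi^s(A)$ for every
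bounded set $A$, is not settled here.

\end{document}
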